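\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{A short computation of the homotopy groups\\ of highly connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Basu and Basu that the homotopy groups of a closed $(n-1)$-connected $2n$-manifold with middle Betti number $r\geq 2$ are direct sums of homotopy groups of spheres, with multiplicities depending only on $r$. The proof uses one spectral sequence and two elementary inductions. It works over the integers, for every $n\geq 2$ and every intersection form, and it exhibits the summands by iterated Whitehead products.
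\end{abstract}

\tableofcontents

\section{Introduction}

The homotopy groups of a simply connected finite complex are finitely generated \cite{Ser51}, but they can seldom be written down. A more reasonable aim is to express them through the homotopy groups of spheres. The model for such a result is the theorem of Hilton \cite{Hil55}, which does this for a wedge of spheres by splitting its loop space.

The closed $(n-1)$-connected $2n$-manifolds studied by Wall \cite{Wall62} arise, up to homotopy, by attaching one cell to a wedge of $n$-spheres. The attaching map carries the intersection form, and one might expect the homotopy groups to depend on it. For $n=2$ they do not, as a circle bundle argument shows \cite{DuLi05,BaBa15}. The general statement is the main theorem of Basu and Basu \cite[Theorems A, 4.4 and 4.5]{BaBa}. The purpose of this paper is to prove it simply (cf.\ Theorem \ref{groups}).

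\begin{thma}
Suppose that $n\geq 2$ and that $M$ is a closed $(n-1)$-connected $2n$-manifold with $H_n(M)$ of rank $r\geq 2$. Then for all $j$
$$\pi_j M\;\cong\;\bigoplus_{d\geq 1}\big(\pi_j S^{d(n-1)+1}\big)^{\oplus l_d},\qquad
l_d=\sum_{c\mid d}\frac{\mu(c)}{c}\sum_{a+2b=d/c}(-1)^b\binom{a+b}{b}\frac{r^a}{a+b},$$
where $\mu$ is the M\"obius function. Each summand is included by an element of $\pi_nM$ or an iterated Whitehead product of such elements. In particular, for given $n$ the groups $\pi_jM$ depend only on $r$.
\end{thma}

\noindent Theorem A follows by applying Hilton's theorem to the following splitting (cf.\ Theorem \ref{split}).

\begin{thmb}
For $M$ as above there is a weak equivalence $\Omega Y\times\Omega S^n\to\Omega M$, where
$$Y=\bigvee^{r-1}S^n\;\vee\;\bigvee_{k\geq 1}\bigvee^{r-2}S^{\,n+k(n-1)}.$$
\end{thmb}

The proof has two steps. First, multiplication by a basis element of $H_{n-1}(\Omega M)$ is injective on $H_*(\Omega M)$. This is read off from the spectral sequence of the path fibration, and it gives generators for $H_*(\Omega M)$ together with its ranks. Second, we single out one generator $u$ and move its powers to the right of every monomial, at the cost of iterated commutators with $u$. This shows that the map in Theorem B is onto in homology, and the ranks finish the proof. We never have to prove that a family of monomials or brackets is linearly independent.

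There are two earlier approaches. The one in \cite{BaBa} goes through the Adams--Hilton model, Koszul duality, the Diamond Lemma, Lyndon bases and Poincar\'e--Birkhoff--Witt theorems. Beben and Theriault \cite{BeTh14,BeTh22} split $\Omega M$ for $n\neq 4,8$. They map $M$ (or, for $n=2$ in \cite{BeTh14}, a circle bundle over $M$) to a complex with the cohomology ring of a product of two spheres, and then determine the homotopy fibre. For $n>2$ such a quotient requires a hyperbolic plane in the intersection form. None of these constructions is used here. Our Whitehead products differ from those listed in \cite[Theorem 4.4]{BaBa}, and for even definite forms they have to differ (cf.\ Proposition \ref{lyndon}).

Several ingredients are borrowed. The plan of multiplying looped Whitehead products and concluding by a rank count is that of \cite{BaBa}, following \cite{Hil55}, and Lemma \ref{basis} is a variant of a step in \cite[Proposition 2.9]{BaBa}. The identification of a differential with the intersection form is used in \cite{BeSe,BeTh14}. The conclusion of Proposition \ref{exact} is known \cite{BaBa,BeSe}; for the underlying algebra over a field, including the absence of zero divisors, see Zhang \cite{Zh98}. Proposition \ref{span} adapts the elimination of a generator due to Hilton and Lazard \cite[Ch.~II, \S2.9]{Bou}. What appears to be new is the direct induction in the spectral sequence, and the use of two alternating hyperplanes in the elimination, which removes the need for an isotropic vector.

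\medskip
\noindent{\bf Organization of the paper} : \S\ref{alg} contains the algebra. In \S\ref{top} we apply it to $H_*(\Omega M)$ and prove Theorems A and B. In \S\ref{ex}, which is not needed for the proofs, we discuss even definite forms.

\section{Unimodular Forms and Quadratic Algebras}\label{alg}

In this section $V$ is a free abelian group of rank $r\geq 2$, placed in degree $n-1\geq 1$, and $\omega$ is an element of $V\otimes V$. For $\xi,\eta\in V^*=\mathrm{Hom}(V,\Z)$ we write
$$\hat\xi=(\xi\otimes 1)(\omega)\in V,\qquad \xi\cdot\eta=(\xi\otimes\eta)(\omega)=\eta(\hat\xi).$$
We assume that $\xi\cdot\eta=(-1)^n\,\eta\cdot\xi$, and that the form is unimodular, that is, $\xi\mapsto\hat\xi$ is an isomorphism $V^*\to V$. An element of a free abelian group is called \emph{primitive} if it belongs to a basis.

\subsection{A basis adapted to the form}

\begin{lemma}\label{basis}
There is a basis $x_1,\dots,x_r$ of $V^*$ with $x_1\cdot x_2=1$ and $x_1\cdot x_j=0$ for $j\geq 3$.
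\end{lemma}

\begin{proof}
By changing $x_2,\dots,x_r$ among themselves we can bring the row $(x_1\cdot x_2,\dots,x_1\cdot x_r)$ to the form $(g,0,\dots,0)$, where $g$ is its greatest common divisor. So it suffices to find a basis with $g=1$.

If $r\geq 3$, make this change in any basis and then replace $x_3$ by $x_3+x_1$. The row now contains $g$ and $x_1\cdot x_1$, which are coprime by unimodularity.

If $r=2$, choose a basis with $|x_1\cdot x_1|$ minimal, and write $a,b,c$ for $x_1\cdot x_1$, $x_1\cdot x_2$, $x_2\cdot x_2$. If $a=0$ then $b=\pm1$ and we are done. Otherwise the form is symmetric, and after adding a multiple of $x_1$ to $x_2$ we have $2|b|\leq|a|\leq|c|$. Then $1=|ac-b^2|\geq\frac34a^2$, so $a=\pm1$ and $b=0$. Now replace $x_2$ by $x_2+x_1$.
\end{proof}

Fix such a basis, let $u_1,\dots,u_r$ be the dual basis of $V$, and put $u=u_1$ and $a=x_1\cdot x_1$. For $k\geq 0$ define
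$$\xi_k=\begin{cases}x_1&\text{if $k$ is even},\\ x_1-ax_2&\text{if $k$ is odd},\end{cases}\qquad\qquad K_k=\ker\xi_k\subset V.$$
Since $\xi_k(u)=1$, we have $V=\Z u\oplus K_k$. Since $\xi_{k-1}\cdot\xi_k=0$, the primitive element $\hat\xi_{k-1}$ lies in $K_k$. We may therefore choose subgroups $Z_k$ with
\begin{equation}\label{Z}
K_0=Z_0,\qquad K_k=\Z\hat\xi_{k-1}\oplus Z_k\quad(k\geq1).
\end{equation}
For odd $k$ we have $\hat\xi_{k-1}=au_1+u_2$, and we make the particular choice $Z_k=\Z\{u_3,\dots,u_r\}$. This subgroup lies in every $K_j$.

\subsection{Eliminating a generator}

Let $A$ be a graded ring generated by $A_{n-1}=V$, in which the product $V\otimes V\to A$ sends $\omega$ to $0$. We say that elements of degree $k(n-1)$ have \emph{weight} $k$. Let
$$Dh=uh-(-1)^{|u||h|}hu$$
be the graded commutator with $u$. Put $W=\bigoplus_{k\geq0}Z_k$, with $Z_k$ placed in weight $k+1$, and map $W$ to $A$ by sending $z\in Z_k$ to $D^kz$. Extend this to a ring map on the tensor algebra $T(W)$. Multiplying on the right by powers of $u$ gives an additive map
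$$\phi:T(W)\otimes T(u)\longrightarrow A.$$

\begin{prop}\label{span}
The map $\phi$ is surjective.
\end{prop}

\begin{proof}
Let $I$ be the right ideal of $A$ generated by the image of $W$. We prove by induction on $k$ that
\begin{equation}\label{key}
u^kK_k\subset I.
\end{equation}
For $k=0$ this holds because $K_0=Z_0$. For $k\geq1$ we treat the two summands in \eqref{Z}.

The splitting $V=\Z u\oplus K_{k-1}$ shows that $\omega\in u\otimes\hat\xi_{k-1}+K_{k-1}\otimes V$. As $\omega$ vanishes in $A$, we obtain
$$u^k\hat\xi_{k-1}\in u^{k-1}K_{k-1}V\subset I.$$

Now let $z\in Z_k$, and expand the iterated commutator as
$$D^kz=u^kz+\sum_{j<k}c_j\,u^jz\,u^{k-j},\qquad c_j\in\Z.$$
We claim that $z\in K_j$ for every $j$ that occurs. If $n$ is odd, then $a=0$ and all the $K_j$ coincide. If $k$ is odd, then $Z_k$ lies in every $K_j$. If $n$ and $k$ are even, then $u$ has odd degree, so $D^2h=u^2h-hu^2$; hence only even $j$ occur, and for these $K_j=K_k$. By induction the sum lies in $I$. So does $D^kz$, and therefore $u^kz\in I$. This proves \eqref{key}.

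It follows that $u^kV\subset\Z u^{k+1}+I$. As $V$ generates $A$, induction on $k$ shows that every element of weight $k$ lies in $\Z u^k+I$. Such an element is thus a multiple of $u^k$ plus a sum of terms $wh$, with $w$ in the image of $W$ and $h$ of smaller weight. By induction on the weight, it lies in the image of $\phi$.
\end{proof}

The group $W$ has rank $r-1$ in weight $1$ and rank $r-2$ in each higher weight. Hence the ranks of $T(W)\otimes T(u)$, indexed by weight, have generating series
\begin{equation}\label{series}
\Big(1-(r-1)t-\frac{(r-2)t^2}{1-t}\Big)^{-1}\cdot\frac1{1-t}=\frac1{1-rt+t^2}.
\end{equation}

\section{Loops on $(n-1)$-connected $2n$-manifolds}\label{top}

Let $M$ be as in Theorem A, and take all homology with integer coefficients. We use only that $M$ is simply connected, that its homology is $\Z,\Z^r,\Z$ in degrees $0,n,2n$ and zero otherwise, and that its intersection form is unimodular. The results therefore hold for Poincar\'e complexes as well.

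\subsection{The Pontrjagin ring}

Write $A=H_*(\Omega M)$, let $A_+$ be its part of positive degree, and put $V=A_{n-1}$. The Serre spectral sequence of the path fibration has $E^2=H_*(M)\otimes A$, concentrated in the columns $0,n,2n$, and converges to the homology of a point. Concatenation of paths with loops makes it a spectral sequence of right $A$-modules \cite{BoSa53}.

We identify $H_n(M)$ with $V$ by the transgression, so that $H^n(M)=V^*$, and we put $\omega=d^n([M]\otimes1)\in V\otimes V$. By $A$-linearity, the page $(E^n,d^n)$ is the complex
$$A\xrightarrow{\ \partial\ }V\otimes A\xrightarrow{\ m\ }A,\qquad \partial h=\omega h,\qquad m(v\otimes h)=vh.$$
Here $\omega h$ means that the second factor of $\omega$ is multiplied by $h$. Thus $(\xi\otimes1)\partial h=\hat\xi h$ for $\xi\in V^*$.

The differential $d^n:E^n_{2n,0}\to E^n_{n,n-1}$ is dual to $d_n:E_n^{n,n-1}\to E_n^{2n,0}$ in the cohomology spectral sequence. By the Leibniz rule, the latter sends $\xi\otimes\eta$ to $\pm\,\xi\cup\eta$, with a sign depending only on $n$. Hence $\xi\cdot\eta=\pm\langle\xi\cup\eta,[M]\rangle$, and $\omega$ satisfies the assumptions of \S\ref{alg}.

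\begin{prop}\label{exact}
The sequence $0\to A\xrightarrow{\partial}V\otimes A\xrightarrow{m}A_+\to0$ is exact. Consequently $A$ is generated by $V$, the element $\omega$ vanishes in $A$, and the ranks of $A$, indexed by weight, have generating series $1/(1-rt+t^2)$.
\end{prop}

\begin{proof}
No later differential enters or leaves the middle column, so $\ker m=\operatorname{im}\partial$. We claim that
\begin{equation}\label{nzd}
\text{if $v\in V$ is primitive and $vh=0$, then $h=0$.}
\end{equation}
We use induction on the degree of $h$, for all $v$ at once; in negative degrees there is nothing to prove. If $vh=0$, then $v\otimes h=\partial h'$ for some $h'$ of degree $|h|-(n-1)$. Since $r\geq2$, there is a primitive $\xi\in V^*$ with $\xi(v)=0$. Applying $\xi\otimes1$ gives $\hat\xi h'=0$. As $\hat\xi$ is primitive, $h'=0$ by induction. So $v\otimes h=0$, and $h=0$ because $v$ is primitive. This proves \eqref{nzd}.

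If $\partial h=0$, then $\hat\xi h=0$ for every $\xi$, so $h=0$ by \eqref{nzd}. Thus $\partial$ is injective and only column $0$ survives to $E^{n+1}$. It follows that $E^{n+1}=E^\infty$, and hence that $m$ maps onto $A_+$.

Surjectivity onto $A_+$ shows that $V$ generates $A$, and $m(\omega)=m\partial(1)=0$. By exactness, the ranks $a_k$ in weight $k$ satisfy $a_k=ra_{k-1}-a_{k-2}$ for $k\geq1$, with $a_0=1$ and $a_{-1}=0$. This gives the series.
\end{proof}

\subsection{From the Pontrjagin ring to homotopy groups}

For a simply connected space $X$, let $\rho:\pi_{j+1}X\cong\pi_j\Omega X\to H_j(\Omega X)$ be the Hurewicz map. We recall four classical theorems. In (ii) and (iv), $Y$ is a wedge of simply connected spheres with finitely many in each dimension.
\begin{itemize}
\item[(i)] (Samelson \cite{Sam53}) Up to sign, $\rho$ takes Whitehead products to graded commutators.
\item[(ii)] (Bott--Samelson \cite{BoSa53}) $H_*(\Omega Y)$ is the tensor algebra on the images under $\rho$ of the inclusions of the spheres.
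\item[(iii)] (Whitehead; see \cite[Proposition 4.74]{Hat}) A homology isomorphism between path connected $H$-spaces is a weak equivalence.
\item[(iv)] (Hilton \cite{Hil55}) There are maps $\lambda_i:S^{h_i}\to Y$, finitely many in each dimension, such that the product of the $\Omega\lambda_i$ is a weak equivalence from the weak product $\prod_i\Omega S^{h_i}$ to $\Omega Y$. The $\lambda_i$ are the inclusions of the spheres and certain iterated Whitehead products of them.
\end{itemize}
Hilton states (iv) for finite wedges. This suffices, since only finitely many spheres of $Y$ matter in any range of dimensions.

By the Hurewicz theorem, $\rho:\pi_nM\to V$ is an isomorphism. Take $u$ and $Z_k$ as in \S\ref{alg}, put $\alpha=\rho^{-1}(u)$, and choose a basis of each $Z_k$. For a basis element $z$ of $Z_k$, form the Whitehead product with $k$ copies of $\alpha$,
$$\pm[\alpha,[\alpha,\dots,[\alpha,\rho^{-1}(z)]\dots]]\in\pi_{n+k(n-1)}M.$$
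By (i) we can choose the sign so that $\rho$ takes this class to $D^kz$. Together these classes define a map $f:Y\to M$, where $Y$ is the wedge in Theorem B.

\begin{theorem}\label{split}
The product $\Phi=\Omega f\cdot\Omega\alpha:\Omega Y\times\Omega S^n\to\Omega M$ is a weak equivalence.
\end{theorem}

\begin{proof}
By (ii) and the K\"unneth theorem, $\Phi_*$ is the map $\phi:T(W)\otimes T(u)\to A$. It is surjective by Propositions \ref{exact} and \ref{span}. In each degree its source is free abelian, and it has the same finite rank as the target by \eqref{series} and Proposition \ref{exact}. So the kernel is free of rank $0$, and $\Phi_*$ is an isomorphism. Now apply (iii).
\end{proof}

\begin{theorem}\label{groups}
There is a weak equivalence from the weak product $\prod_{d\geq1}\big(\Omega S^{d(n-1)+1}\big)^{l_d}$ to $\Omega M$, with $l_d$ as in Theorem A. On each factor it is the loop map of an element of $\pi_nM$ or of an iterated Whitehead product of such elements.
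\end{theorem}

\begin{proof}
Combine Theorem \ref{split} with (iv). The factors are included by $\Omega\alpha$ and the maps $\Omega(f\circ\lambda_i)$, which have the stated form. A Whitehead product of $d$ elements of $\pi_nM$ has dimension $d(n-1)+1$. Let $l_d$ be the number of factors of this dimension. The homology of each has generating series $1/(1-t^d)$, so Proposition \ref{exact} gives
$$\prod_{d\geq1}(1-t^d)^{l_d}=1-(rt-t^2).$$
Taking logarithms and comparing coefficients of $t^s$, we find
$$\frac1s\sum_{d\mid s}d\,l_d=\sum_{a+2b=s}(-1)^b\binom{a+b}{b}\frac{r^a}{a+b}.$$
M\"obius inversion gives the formula for $l_d$.
\end{proof}

Theorem A follows by taking homotopy groups.

\section{An Example: Even Definite Forms}\label{ex}

A definite form has no isotropic vector, so that $a\neq0$ and the two hyperplanes of \S\ref{alg} are distinct. Even definite forms occur for every even $n$, for instance on the closed topological manifolds with form $E_8$.

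\begin{exam}
The first multiplicities are $l_1=r$, $l_2=\binom r2-1$ and $l_3=(r^3-4r)/3$. For the four-dimensional $E_8$-manifold of Freedman \cite{Fre82} they are $8$, $27$ and $160$. Hence $\pi_3M\cong\Z^{35}$ and $\pi_4M\cong\Z^{160}\oplus(\Z/2\Z)^{35}$.
\end{exam}

In \cite[Theorem 4.4]{BaBa} the summands are included by the Whitehead products indexed by those Lyndon words, in an ordered basis $u_1<\dots<u_r$, which do not contain $u_1u_2$. The next result shows that this particular list cannot always be kept. Neither Theorem A nor the multiplicities are affected.

\begin{prop}\label{lyndon}
Suppose that $n$ is even and that the intersection form is even and definite. Then, for any basis of $V$, the Whitehead products indexed by these Lyndon words fail to induce an isomorphism $\bigoplus_i\pi_*S^{h_i}\to\pi_*M$.
\end{prop}

\begin{proof}
Write $\omega=\sum g_{ij}\,u_i\otimes u_j$. The integer $g_{11}g_{22}-g_{12}^2$ is positive and congruent to $0$ or $3$ modulo $4$, so it has a prime divisor $p$. Modulo $p$, the symmetric tensor $\sum_{i,j\leq2}g_{ij}\,u_i\otimes u_j$ has rank at most one. It is therefore a multiple of $v\otimes v$ for some basis $v,w$ of $\F_p\{u_1,u_2\}$.

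The exact sequence of Proposition \ref{exact} shows, by induction on the weight, that $A=T(V)/(\omega)$. Hence setting $u_j=0$ for $j\geq3$ gives a surjection $A\to B=\F_p\langle v,w\rangle/(v^2)$. In weight $3$ the algebra $B$ has dimension $5$.

A Lyndon word of length at least two in the letters $u_1,u_2$ begins with $u_1$ and ends with $u_2$, so it contains $u_1u_2$. Thus every listed word of length at least two involves some $u_j$ with $j\geq3$, and its bracket vanishes in $B$. The image of $H_*(\prod_i\Omega S^{h_i})$ in $B$ is then spanned by the ordered monomials in $u_1$ and $u_2$, of which there are only four in weight $3$. So $\prod_i\Omega S^{h_i}\to\Omega M$ is not onto in homology, and it is not a weak equivalence.
\end{proof}

\end{document}
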